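\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\spe}{\mathfrak{E}}
\newcommand{\spx}{\mathfrak{X}}
\newcommand{\spy}{\mathfrak{Y}}
\newcommand{\spz}{\mathfrak{Z}}
\newcommand{\allop}{\mathcal{B}}
\newcommand{\alga}{\mathcal{A}}
\newcommand{\algc}{\mathcal{C}}
\newcommand{\idl}{\mathcal{L}}
\newcommand{\idj}{\mathcal{J}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\inte}{\mathbb{Z}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title{Prescribing the $K$-Groups of $\allop(\spx)$\\
with Classical Sequence Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
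\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
\begin{quote}
We give a short proof of Laustsen's theorem that $\inte^m$ and $\inte^n$
occur as $K_0(\allop(\spx))$ and $K_1(\allop(\spx))$ for a suitable Banach
space $\spx$, whatever the integers $m,n\geq 0$. Our space is an explicit
finite direct sum of spaces $\ell_p$ and $\ell_q(\ell_p)$. Besides the
formal properties of $K$-theory, the proof needs only a form of Pitt's
theorem, which we prove.
\end{quote}

\section{Introduction and Notation}

Scalars are complex, and operators and algebra homomorphisms are bounded.
Homomorphisms need not be unital, and Banach spaces may be
finite-dimensional. Finite direct sums carry the maximum norm, and
$\ell_p(\spe)$ is the space of $p$-summable sequences in $\spe$
$(1\leq p<\infty)$. We write $\allop(\spx)$ for the algebra of operators on
$\spx$ and abbreviate
$$K_\mu[\spx] := K_\mu(\allop(\spx))\qquad(\mu\in\{0,1\}).$$

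Laustsen \cite[Theorem 5.2]{la1} showed that $(K_0[\spx],K_1[\spx])$ can be
any pair $(\inte^m,\inte^n)$. He obtains $K_1$ from sums of distinct
$\ell_p$-spaces, by an index phenomenon going back to Douady \cite{do}. The
hard part is $K_0$, which he obtains from the hereditarily indecomposable
spaces of Gowers and Maurey \cite{gm}. Later he computed the $K$-groups for
the James spaces and their sums with $\ell_p$-spaces \cite{la2}. This gives
a less exotic source of $K_0$, but it rests on the structure of the
operators on the James spaces; see \cite{kkl} for a streamlined computation
of $K_0$ and further examples.

Here $K_0$ needs no separate source. A single exact sequence
(Proposition~\ref{key}) shows, for suitable exponents, that adding a summand
$\ell_q$ adds a copy of $\inte$ to $K_1$, and that
\emph{passing from $\spe$ to $\ell_p(\spe)\oplus\ell_q(\spe)$ interchanges
$K_0$ and $K_1$.} The latter observation is, to our knowledge, new. The
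theorem follows in three moves:
$$(0,0)\ \longrightarrow\ (0,\inte^m)\ \longrightarrow\ (\inte^m,0)\
\longrightarrow\ (\inte^m,\inte^n).$$
We need no spaces with few operators, no strictly singular or Fredholm
operators, and no theorems on primary spaces or contractible linear groups.

We take for granted that $K_0(\complex)\cong\inte$ and
$K_1(\complex)=\{0\}$, together with the following textbook properties of
the functors $K_\mu$ on Banach algebras (cf.\ \cite[\S\S 4, 5, 8, 9]{bl}).
\begin{enumerate}
\item[(K1)] Homomorphisms joined by a norm-continuous path of homomorphisms
induce the same map.
\item[(K2)] The corner embedding $\alga\to M_k(\alga)$ induces an
isomorphism, and inner automorphisms of a unital algebra induce the
identity.
\item[(K3)] If homomorphisms $\varphi,\psi:\alga\to\algc$ satisfy
$\varphi(\alga)\psi(\alga)=\psi(\alga)\varphi(\alga)=\{0\}$, then
$K_\mu(\varphi+\psi)=K_\mu(\varphi)+K_\mu(\psi)$.
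\item[(K4)] If $\alga$ is the closure of the union of closed subalgebras
$\alga_0\subseteq\alga_1\subseteq\cdots$, then the inclusions induce an
isomorphism $\varinjlim K_\mu(\alga_k)\cong K_\mu(\alga)$.
\item[(K5)] A short exact sequence
$\{0\}\to\idj\to\alga\to\algc\to\{0\}$ of Banach algebras gives a cyclic
six-term exact sequence
$$\cdots\longrightarrow K_\mu(\idj)\longrightarrow K_\mu(\alga)
\longrightarrow K_\mu(\algc)\overset{\delta_\mu}{\longrightarrow}
K_{1-\mu}(\idj)\longrightarrow\cdots,$$
which is natural with respect to morphisms of short exact sequences.
\end{enumerate}
A homomorphism inducing isomorphisms on both $K_0$ and $K_1$ is called a
\emph{$K$-equivalence}.

\section{Elementary Results}

The three lemmas of this section are versions of known facts; we prove them
in full.

Write $\spx\prec\spy$ if there are operators $U:\spx\to\spy$ and
$V:\spy\to\spx$ with $VU=I$, that is, if $\spx$ is isomorphic to a
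complemented subspace of $\spy$. The homomorphism $T\mapsto UTV$ then
induces a map $K_\mu[\spx]\to K_\mu[\spy]$, which we call
\emph{canonical}. The name is justified by a standard use of matrix
stability (cf.\ \cite[\S 2.2]{co}).

\begin{lemma}\label{canon}
Suppose that $\spx\prec\spy$.
\begin{enumerate}
\item[\emph{(i)}] The canonical map $K_\mu[\spx]\to K_\mu[\spy]$ does not
depend on $U$ and $V$. In particular, composites of canonical maps are
canonical, and for $\spy=\spx$ the canonical map is the identity.
\item[\emph{(ii)}] It is an isomorphism if $\spy\prec\spx^k$ for some
$k\in\nat$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given a second pair $U',V'$, put
$$G:=\begin{pmatrix} I-UV & UV'\\ U'V & I-U'V'\end{pmatrix}
\in M_2(\allop(\spy)).$$
Then $G^2=I$ and
$G\,(UTV\oplus 0)\,G=0\oplus U'TV'$ for all $T\in\allop(\spx)$. After
interchanging the two coordinates, we see that $T\mapsto UTV\oplus0$ and
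$T\mapsto U'TV'\oplus0$ differ by an inner automorphism. Now apply (K2).

(ii) Consider the canonical maps
$$K_\mu[\spx]\overset{f}{\longrightarrow}K_\mu[\spy]
\overset{g}{\longrightarrow}K_\mu[\spx^k]
\overset{h}{\longrightarrow}K_\mu[\spy^k].$$
By (i) and (K2), $gf$ and $hg$ are bijective. Hence so is $g$, and therefore
so is $f$.
\end{proof}

Next comes the Eilenberg swindle, as used by Wagoner for infinite sum rings
(cf.\ \cite{wa} or \cite[\S 2.3]{co}).

\begin{lemma}\label{swindle}
$K_\mu[\ell_p(\spe)]=\{0\}$ for every Banach space $\spe$, every
$p\in[1,\infty)$, and $\mu\in\{0,1\}$.
\end{lemma}

\begin{proof}
Put $\spy:=\ell_p(\spe)$, and define homomorphisms
$\varphi,\psi:\allop(\spy)\to\allop(\ell_p(\spy))$ by
$$\varphi(T):=T\oplus0\oplus0\oplus\cdots,\qquad
\psi(T):=0\oplus T\oplus T\oplus\cdots.$$
If $U$ and $V$ are the right and left shifts on $\ell_p(\spy)$, then $VU=I$
and $\psi(T)=U(\varphi(T)+\psi(T))V$. By Lemma~\ref{canon}(i) and (K3),
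$K_\mu(\psi)=K_\mu(\varphi)+K_\mu(\psi)$, so $K_\mu(\varphi)=0$. On the
other hand, $\ell_p(\spy)\cong\spy$, so the canonical map $K_\mu(\varphi)$
is an isomorphism by Lemma~\ref{canon}(ii).
\end{proof}

Let $\ave$ denote the average over all signs
$\varepsilon_1,\ldots,\varepsilon_N\in\{-1,1\}$. A Banach space $\spx$ has
\emph{type} $p\in[1,2]$ if there is a constant $C$ such that
\begin{equation}\label{type}
\bigg(\ave\,\Big\|\sum_{j=1}^N\varepsilon_jx_j\Big\|^p\bigg)^{1/p}\leq
C\bigg(\sum_{j=1}^N\|x_j\|^p\bigg)^{1/p}
\qquad(N\in\nat,\ x_1,\ldots,x_N\in\spx).
\end{equation}
Expanding the square shows that $\complex$ has type $2$. Type $p$ implies
type $q$ for $1\leq q<p$, because lowering the exponent decreases the
left-hand side of \eqref{type} and increases the right-hand side. Type $p$
passes to subspaces and isomorphic copies. It also passes to finite direct
sums, and from $\spe$ to $\ell_p(\spe)$: raise \eqref{type} to the power $p$
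and sum over the coordinates.

For $k\geq0$, let $R_k$ be the projection on $\ell_q(\spe)$ which replaces
the first $k$ coordinates by zero. The following form of Pitt's theorem
\cite{pi} is proved by the usual gliding hump and averaging argument.

\begin{lemma}\label{pitt}
Let $1\leq q<p\leq2$, and suppose that $\spx$ has type $p$. Then
$\|R_kT\|\to0$ as $k\to\infty$ for every Banach space $\spe$ and every
operator $T:\spx\to\ell_q(\spe)$.
\end{lemma}

\begin{proof}
Otherwise the decreasing sequence $(\|R_kT\|)$ stays above some $\eta>0$.
Since $R_ky\to0$ for each $y\in\ell_q(\spe)$, we can inductively choose unit
vectors $x_j\in\spx$ and integers $0=k_0<k_1<\cdots$ with
$\|D_jTx_j\|>\eta$, where $D_j:=R_{k_{j-1}}-R_{k_j}$. Put
$x_\varepsilon:=\sum_{j=1}^N\varepsilon_jx_j$. For $j\leq N$ we have
$x_j=\ave(\varepsilon_jx_\varepsilon)$, so
$\eta^q\leq\ave\|D_jTx_\varepsilon\|^q$ by convexity. The $D_j$ project onto
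disjoint sets of coordinates, whence
$$N\eta^q\leq\ave\sum_{j=1}^N\|D_jTx_\varepsilon\|^q
\leq\ave\|Tx_\varepsilon\|^q
\leq\|T\|^q\big(\ave\|x_\varepsilon\|^p\big)^{q/p}
\leq(C\|T\|)^qN^{q/p}.$$
As $q<p$, this is false for large $N$.
\end{proof}

\section{$K$-Theory for the Operators on $\spx\oplus\ell_q(\spe)$}

In this section we determine the effect of adding a summand $\ell_q(\spe)$
to a Banach space $\spx$. Put $\spz:=\spx\oplus\ell_q(\spe)$. Extend $R_k$
to $\spz$ by letting it vanish on $\spx$, so that $P_k:=I-R_k$ is the
natural projection onto $\spx\oplus\spe^k$, and define
$$\idl:=\big\{T\in\allop(\spz)\ \big|\ \|R_kT\|\to0\text{ as }
k\to\infty\big\}.$$
Since $\|R_k\|\leq1$, and $R_kP_j=0$ for $k\geq j$, this is the closure of
the increasing union of the closed right ideals
$\idl_k:=P_k\allop(\spz)$. Thus $\idl$ is a closed right ideal in
$\allop(\spz)$. It contains the corners $P_k\allop(\spz)P_k$, which we
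identify with $\allop(\spx\oplus\spe^k)$.

\begin{lemma}\label{tails}
If $\spe\prec\spx$, then the inclusion $\allop(\spx)\to\idl$ is a
$K$-equivalence.
\end{lemma}

\begin{proof}
By (K4), it is enough to show that, for each $k$, both inclusions
$$\allop(\spx)\longrightarrow\allop(\spx\oplus\spe^k)\longrightarrow\idl_k$$
are $K$-equivalences. For the first, use Lemma~\ref{canon}(ii) and
$\spx\oplus\spe^k\prec\spx^{k+1}$. For the second, note that the maps
$$T\longmapsto T(P_k+tR_k),\quad\idl_k\longrightarrow\idl_k
\qquad(0\leq t\leq1)$$
are homomorphisms, because $(P_k+tR_k)T=T$ for $T\in\idl_k$. They join a
retraction onto $\allop(\spx\oplus\spe^k)$ to the identity, so (K1) applies.
\end{proof}

The model for the next proof is the cone and suspension of a ring, due to
Karoubi and Wagoner (cf.\ \cite{wa} or \cite[\S\S 2.3--2.4]{co}). The
algebra $\allop(\ell_q(\spe))$ serves as a cone over $\allop(\spe)$, and
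Pitt's theorem makes the corresponding suspension a quotient of
$\allop(\spz)$.

\begin{prop}\label{key}
Let $1\leq q<p\leq2$. Suppose that $\spx$ has type $p$ and that
$\ell_r(\spe)\prec\spx$ for some $r\in[1,\infty)$. Then, for
$\mu\in\{0,1\}$, there is a short exact sequence
$$\{0\}\longrightarrow K_\mu[\spx]\longrightarrow
K_\mu[\spx\oplus\ell_q(\spe)]\longrightarrow K_{1-\mu}[\spe]
\longrightarrow\{0\}.$$
\end{prop}

\begin{proof}
Let $T\in\allop(\spz)$. Since $\spe\prec\spx$, the space
$\spx\oplus\spe^j$ has type $p$ for each $j\geq0$. Applying
Lemma~\ref{pitt} to the restriction of $R_0T$ to this space gives
$TP_j\in\idl$. Hence $TS=\lim_j(TP_j)S\in\idl$ for all $S\in\idl$, so $\idl$
is a two-sided ideal. Moreover,
\begin{equation}\label{onto}
T-R_0TR_0=P_0T+(R_0T)P_0\in\idl.
\end{equation}
Put $\spy:=\ell_q(\spe)$, identify $\allop(\spy)$ with
$R_0\allop(\spz)R_0$, and let $\idj:=\idl\cap\allop(\spy)$ and
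$\algc:=\allop(\spz)/\idl$. By \eqref{onto}, $\allop(\spy)$ maps onto
$\algc$, so the inclusions give a commutative diagram with exact rows
$$\begin{array}{ccccccccc}
\{0\}&\longrightarrow&\idj&\longrightarrow&\allop(\spy)&\longrightarrow&
\algc&\longrightarrow&\{0\}\\[3pt]
&&\phantom{\iota}\big\downarrow\iota&&\big\downarrow&&\big\|&&\\[3pt]
\{0\}&\longrightarrow&\idl&\longrightarrow&\allop(\spz)&\longrightarrow&
\algc&\longrightarrow&\{0\}.
\end{array}$$

By Lemma~\ref{tails}, $K_\mu(\idl)\cong K_\mu[\spx]$. If we split off the
first coordinate and write $\spy\cong\spe\oplus\ell_q(\spe)$, then $\idj$
becomes the algebra $\idl$ formed with $\spe$ in place of $\spx$. So the
same lemma shows that the first-coordinate embedding
$\kappa:\allop(\spe)\to\idj$ is a $K$-equivalence. By Lemma~\ref{swindle}
and (K5), the boundary maps $\delta_\mu$ of the upper row are isomorphisms,
and thus
$$K_\mu(\algc)\cong K_{1-\mu}(\idj)\cong K_{1-\mu}[\spe].$$

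The homomorphism $\iota\kappa$ is the composite of the corner inclusions
$\allop(\spe)\to\allop(\spx\oplus\spe)\to\idl$. The first of these induces
the canonical map $K_\mu[\spe]\to K_\mu[\spx\oplus\spe]$. Since
$\spe\prec\ell_r(\spe)\prec\spx\oplus\spe$, this map factors through
$K_\mu[\ell_r(\spe)]=\{0\}$, by Lemmas~\ref{canon}(i) and~\ref{swindle}. As
$\kappa$ is a $K$-equivalence, $\iota$ induces zero on both $K$-groups. By
naturality, the boundary maps of the lower row are
$K_{1-\mu}(\iota)\circ\delta_\mu=0$. Its six-term sequence therefore breaks
into the short exact sequences
$$\{0\}\longrightarrow K_\mu(\idl)\longrightarrow K_\mu[\spz]
\longrightarrow K_\mu(\algc)\longrightarrow\{0\},$$
whose outer terms were identified above.
\end{proof}

\section{The Main Result}

We now apply Proposition~\ref{key} repeatedly. The first step below recovers
a case of \cite[Corollary 5.3]{la1}. The second is analogous to Pedersen's
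way of shifting the degree in algebraic $K$-theory by means of
$\inte$-graded modules \cite{pe}.

\begin{thm}\label{main}
Let $m$ and $n$ be non-negative integers. Choose exponents
$$2=p_0>\cdots>p_m>q_0>\cdots>q_n>1,$$
and define
$$\spe:=\bigoplus_{j=0}^m\ell_{p_j}\qquad\&\qquad
\spx:=\ell_{p_m}(\spe)\oplus\ell_{q_0}(\spe)\oplus
\bigoplus_{j=1}^n\ell_{q_j},$$
where the last sum is omitted if $n=0$. Then
$$K_0(\allop(\spx))\cong\inte^m\qquad\&\qquad
K_1(\allop(\spx))\cong\inte^n.$$
\end{thm}

\begin{proof}
Suppose that $\spy$ has type $p$, that $\ell_2\prec\spy$, and that
$1\leq q<p$. Then $\spy\oplus\ell_q$ has type $q$, and
Proposition~\ref{key}, applied to the spaces $\spy$ and $\complex$, gives
\begin{equation}\label{add}
K_0[\spy\oplus\ell_q]\cong K_0[\spy]\qquad\&\qquad
K_1[\spy\oplus\ell_q]\cong K_1[\spy]\oplus\inte;
\end{equation}
the sequence for $K_1$ splits because $\inte$ is free.

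Both $K$-groups of $\allop(\ell_2)$ vanish by Lemma~\ref{swindle}. Add the
summands $\ell_{p_1},\ldots,\ell_{p_m}$ to $\ell_2$ in turn. By \eqref{add},
the resulting space $\spe$, which has type $p_m$, satisfies
$$K_0[\spe]=\{0\}\qquad\&\qquad K_1[\spe]\cong\inte^m.$$

The space $\ell_{p_m}(\spe)$ also has type $p_m$, and
$K_\mu[\ell_{p_m}(\spe)]=\{0\}$ by Lemma~\ref{swindle}. Applying
Proposition~\ref{key} to the spaces $\ell_{p_m}(\spe)$ and $\spe$, we find
that $\spx_0:=\ell_{p_m}(\spe)\oplus\ell_{q_0}(\spe)$ satisfies
$$K_0[\spx_0]\cong K_1[\spe]\cong\inte^m\qquad\&\qquad
K_1[\spx_0]\cong K_0[\spe]=\{0\}.$$

Finally, $\spx_0$ has type $q_0$, and $\ell_2\prec\spx_0$. Adding
$\ell_{q_1},\ldots,\ell_{q_n}$ in turn and using \eqref{add} again, we
obtain $K_0[\spx]\cong\inte^m$ and $K_1[\spx]\cong\inte^n$.
\end{proof}

\begin{remark}
The space $\spx$ is infinite-dimensional and reflexive, has an unconditional
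basis, and is isomorphic to its square, since each of its summands has these
properties. In particular, the class $[I]_0$ of the identity in $K_0[\spx]$
is zero, whereas it generates $K_0$ in the examples of \cite{kkl}.

For $m\geq1$ there is nevertheless an idempotent $P$ on some $\spx^k$ with
$[P]_0\neq0$. The space $\spy:=\spx\oplus\im P$ satisfies
$\spx\prec\spy\prec\spx^{k+1}\cong\spx$. It is not isomorphic to $\spx$, for
that would give $[I]_0+[P]_0=[I]_0$. So these complex spaces also answer the
Schroeder--Bernstein problem in the negative, as was first done by Gowers
\cite{go}.
\end{remark}

\end{document}
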